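\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\newcommand{\fd}{\mathit{fdes}}
\newcommand{\fm}{\mathit{fmaj}}
\newcommand{\wdes}{\mathit{wdes}}
\newcommand{\D}{\mathit{Des}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}
\begin{center}
{\Large\bf Flag Statistics and Carlitz Identities for Weyl Groups}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We define a flag descent number and a flag major index on every irreducible Weyl group, by rules that do not depend on the type, and prove a Carlitz identity for them. For the hyperoctahedral group it is the identity of Adin, Brenti and Roichman. Outside type $E$ we also obtain an explicit Carlitz identity for the graded Ehrhart series of a Voronoi cell. This second identity fails for $E_8$.
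\end{abstract}

\section{Introduction}

MacMahon proved that major index and length have the same distribution on $S_n$, and Carlitz \cite{Ca} found the identity that governs the joint distribution of major index and descent number. Foata asked for a version for the hyperoctahedral group. Adin, Brenti and Roichman \cite[Theorem 4.2]{ABR1} supplied one. Their flag descent number $\fd_B$ and the flag major index $\fm_B$ of \cite{AR} satisfy
\begin{equation}\label{abr}
\sum_{r\ge0}[r+1]_q^n\,t^r=\frac{\sum_{\pi}t^{\fd_B(\pi)}q^{\fm_B(\pi)}}{(1-t)\prod_{i=1}^n(1-t^2q^{2i})},
\end{equation}
where $\pi$ runs over the signed permutations of $[n]$.

Such identities have since been found for even-signed permutations \cite{Bi}, for the groups $G(r,p,n)$ \cite{BaB} and for projective reflection groups \cite{BC2}. There is a variant with the Coxeter descent number \cite{CG}, and there are multivariate and equivariant refinements \cite{ABR2,BeB,Sz}. All of this work relies on the one-line notation for monomial matrices. Lam and Postnikov \cite{LP} defined a descent number and a circular major map for all Weyl groups, but their map takes values in a finite group, which is trivial for $E_8$, $F_4$ and $G_2$. We know of no earlier solution to the following problem, even for $F_4$.

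\begin{prb}
Extend the Euler--Mahonian distribution and the identity (\ref{abr}) to all Weyl groups, by definitions that do not depend on the type.
\end{prb}

We give such an extension. The statistic $\fd$ is a weighted count of descents, and $\fm$ is the degree of an interpolating harmonic polynomial. In the resulting identity (Theorem~\ref{main1}) the cube counted by $[r+1]_q^n$ becomes a polytope cut out by the long roots. Its lattice points are $q$-counted by a rule that involves the invariants of the group.

One would like to use instead the $q$-count of Reiner and Rhoades \cite{RR}, which depends on the lattice points alone. For the dilates of the Voronoi cell of the long roots, we prove that this can be done in all types other than $E$, and we compute the distributions (Theorem~\ref{main2}). It cannot be done for $E_8$ (Proposition~\ref{e8}). We do not decide this question for $E_6$ and $E_7$, we have no closed form for the distribution in type $E$, and we do not treat noncrystallographic groups.

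Section 2 fixes notation and recalls the results that we use. In Section 3 we define the two statistics and show that $\fm$ is equidistributed with length. Section 4 contains the two identities, a corollary on descent representations, and the counterexample.

\section{Notation, Definitions, and Preliminaries}

We write ${\bf N}=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$ and $[k]_q=1+q+\dots+q^{k-1}$. The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one, and $e_k$ is the $k$-th elementary symmetric polynomial.

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $n$ in a Euclidean space $V$; see \cite{Bou,Hum}. It has Weyl group $W$, simple roots $\alpha_i$, fundamental weights $\omega_i$, weight lattice $P$ and highest root $\theta$. If there is only one root length, all roots are called long. Put
\[
g_i=(\omega_i,\theta^\vee),\qquad \D(w)=\{i\in[n]: w\alpha_i<0\},\qquad
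\lambda_w=w\sum_{i\in \D(w)}\omega_i .
\]
The {\em level} of $\lambda\in V$ is
\[
\lev(\lambda)=\max\{(\lambda,\alpha^\vee):\ \alpha\mbox{ a long root}\}.
\]
It is $W$-invariant, and $\lev(\sum a_i\omega_i)=\sum g_ia_i$ when all $a_i\ge0$. The polytope $\{\lev\le1\}$ is the Voronoi cell of the lattice spanned by the long roots.

We work with complex formal power series in $x\in V$, and write $e^\lambda=\exp(\lambda,x)$. Let $R$ be the span of the $e^\lambda$ with $\lambda\in P$. The level of an element of $R$ is the largest level of its exponents. Products of the series $e^{\omega_i}-1$ show that $R$ is {\em dense}: it approximates every series to any order.

\begin{thm}[Chevalley, Solomon; see \cite{Hum}]\label{chev}
The $W$-invariant polynomials are freely generated by homogeneous basic invariants $p_1,\dots,p_n$. The quotient $\Co$ of the polynomial ring by the $p_i$ has Hilbert series $\sum_{w}q^{\ell(w)}$. Homogeneous polynomials form a basis of the polynomial ring over the invariants if and only if their classes form a basis of $\Co$.
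\end{thm}

\begin{thm}[\cite{Bou}, Steinberg \cite{St}]\label{stein}
The ring $R^W$ is freely generated by the orbit sums $m_i=\sum_{\lambda\in W\omega_i}e^\lambda$. The elements $e^{\lambda_w}$, $w\in W$, form a basis of $R$ over $R^W$.
\end{thm}

For a signed permutation $\pi$ let $\varepsilon_i=\chi(\pi(i)<0)$ and
\[
\nu_i(\pi)=2\,|\{j\ge i:\ \pi(j)>\pi(j+1)\}|+\varepsilon_i .
\]
Then $\fd_B(\pi)=\nu_1(\pi)$ and $\fm_B(\pi)=\sum_i\nu_i(\pi)$.

\begin{thm}[\cite{GS,ABR2}]\label{desc}
For $S_n$, the monomials $\prod_{i:\,\pi(i)>\pi(i+1)}x_{\pi(1)}\cdots x_{\pi(i)}$ form a basis of $\Co$. For the hyperoctahedral group, so do the monomials $\prod_i x_{|\pi(i)|}^{\nu_i(\pi)}$.
\end{thm}

Let $I$ be the ideal generated by the $p_i$ in the power series ring; the quotient by $I$ is again $\Co$. Let $Y$ be the space of invariant series without constant term, modulo the span of products of two such series. It is graded, with basis $p_1,\dots,p_n$. By Theorem~\ref{chev},
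\begin{equation}\label{gr}
\bigoplus_{j\ge0}I^j/I^{j+1}=\Co\otimes\operatorname{Sym}(Y).
\end{equation}

We use two leading terms of a nonzero series $F$. The {\em lowest form} $\low(F)$ is its nonzero homogeneous component of least degree, and this degree is the {\em order} of $F$. The same words apply in any graded space. The {\em initial form} $\ini(F)$ is the lowest form of the class of $F$ in $I^j/I^{j+1}$, where $j$ is maximal with $F\in I^j$.

For a finite-dimensional space $M$, let $\low(M)$ and $\ini(M)$ be the spans of these forms. Each is an associated graded space of $M$, so each has dimension $\dim M$. We denote their Hilbert series, with respect to degree in $x$, by $H(M;q)$ and $K(M;q)$. If $M$ is spanned by the exponentials of a finite set $Z$, then $H(M;q)$ is the $q$-count of $Z$ used in graded Ehrhart theory \cite{RR,Cav}. This construction goes back to de Boor and Ron \cite{dBR}.

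\section{The Flag Statistics of a Weyl Group}

\subsection{The Flag Descent Number}

For $w\in W$ let
\[
\wdes(w)=\sum_{i\in\D(w)}g_i,\qquad \fd(w)=2\,\wdes(w)-\chi(w\theta<0).
\]
Thus $\wdes(w)=\lceil\fd(w)/2\rceil$. Weighting descents by the coefficients of the highest root is an idea of \cite{LP}; we use those of $\theta^\vee$.

Let $\phi(k)=\max(2k,-2k-1)$, so that $\phi$ sends $0,-1,1,-2,\dots$ to $0,1,2,3,\dots$. For $\lambda\in P$ and $r\in{\bf N}$ put
\[
\|\lambda\|=\max\{\phi((\lambda,\alpha^\vee)):\ \alpha>0\mbox{ long}\},\qquad
L_r=\{\lambda\in P:\ \|\lambda\|\le r\}.
\]
Then $L_{2r}$ is the set of weights in the $r$-th dilate of the Voronoi cell, and
\begin{equation}\label{sub}
\|\lambda+\mu\|\le\|\lambda\|+2\,\lev(\mu).
\end{equation}

\begin{lem}\label{count}
The map $(w,a)\mapsto\lambda=\lambda_w+w\sum a_i\omega_i$ is a bijection from $W\times{\bf N}^n$ to $P$, and $\|\lambda\|=\fd(w)+2\sum g_ia_i$.
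\end{lem}

\pf Each weight is uniquely $\lambda=w\mu$, with $\mu$ dominant and $w\alpha_i>0$ for all $\alpha_i$ orthogonal to $\mu$. These conditions say that $\mu-\sum_{i\in\D(w)}\omega_i$ is dominant, which gives the bijection.

The formula is clear for $\mu=0$. Otherwise let $k=\lev(\mu)=\wdes(w)+\sum g_ia_i>0$. Then $\|\lambda\|=2k$ if $(\lambda,\beta^\vee)=k$ for some positive long root $\beta$, and $\|\lambda\|=2k-1$ if not. The root $\beta=w\theta$ satisfies this equation. If a long root $w\gamma$ also satisfies it, then $\theta-\gamma$ is a nonnegative combination of simple roots orthogonal to $\mu$, and $w$ keeps these roots positive. So $w\gamma>0$ implies $w\theta>0$. Hence $\|\lambda\|=2k-\chi(w\theta<0)$. $\Box$

\medskip

For example, let $\Phi=C_n$, with simple roots $x_i-x_{i+1}$ and $2x_n$. Then $\theta=2x_1$, all $g_i$ equal $1$, and $L_r$ is a cube with $r+1$ points on each edge. Let $w$ be the signed permutation $\pi$. Inspecting the four sign patterns gives
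\[
\chi(i\in\D(w))=\chi(\pi(i)>\pi(i+1))+\varepsilon_i-\varepsilon_{i+1}\qquad(i<n),
\]
and $\chi(n\in\D(w))=\varepsilon_n$. Summing, we find that $\phi$ sends coordinate $|\pi(i)|$ of $\lambda_w$ to $\nu_i(\pi)$, and that
\begin{equation}\label{same}
\fd(w)=\fd_B(\pi)=\max_i\nu_i(\pi).
\end{equation}

\subsection{The Flag Major Index}

Fix a linear order $\prec$ on $W$ along which $\fd$ weakly increases. A polynomial on $V$ is {\em harmonic} if it is killed by all the operators $p_i(\partial)$. We define
\[
\fm(w)=\min\{\deg h:\ h\mbox{ harmonic},\ h(\lambda_w)\ne0,\ h(\lambda_u)=0\mbox{ for all }u\prec w\}.
\]
For example, in type $C_2$ the weights $\lambda_w$ may be listed as
\[
(0,0);\quad(-1,0),\ (0,-1),\ (-1,-1);\quad(0,1),\ (1,-1),\ (-1,1);\quad(-2,-1),
\]
grouped by $\fd=0,1,2,3$. The values of $\fm$ are $0;\ 1,1,2;\ 2,3,3;\ 4$. For the fifth weight one may take $h=x_1^2-x_2^2+x_1-x_2$.

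Let $U_r\subseteq\Co$ be the span of the classes of the $e^{\lambda_w}$ with $\fd(w)\le r$.

\begin{pro}\label{basis}
The statistic $\fm$ is well defined. There are elements
\[
b_w\in e^{\lambda_w}+\operatorname{span}\{e^{\lambda_u}:u\prec w\}
\]
whose initial forms are a basis of $\Co$, with $\deg\ini(b_w)=\fm(w)$. Consequently
\[
\sum_{w\in W}q^{\fm(w)}=\sum_{w\in W}q^{\ell(w)},\qquad
\sum_{\fd(w)\le r}q^{\fm(w)}=H(U_r;q).
\]
In particular, the joint distribution of $(\fd,\fm)$ does not depend on $\prec$.
\end{pro}

\pf By density $R$ maps onto $\Co$, and each $m_i-m_i(0)$ lies in $I$. By Theorem~\ref{stein}, the $|W|$ classes of the $e^{\lambda_w}$ span $\Co$, so they are a basis.

Choose $b_w$ of the stated form so that its class in $\Co$ has the largest possible order. The lowest forms of these classes are linearly independent. Indeed, a relation among those of one degree would allow us to raise the order for the last $w$ that occurs in it.

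The pairing $(h,F)\mapsto(h(\partial)F)(0)$ identifies the harmonic polynomials with the graded dual of $\Co$, and sends $(h,e^\lambda)$ to $h(\lambda)$. Hence the class of $b_w$ has order at least $m$ if and only if every harmonic polynomial of degree less than $m$ that vanishes at all $\lambda_u$, $u\prec w$, also vanishes at $\lambda_w$. So its order is $\fm(w)$. The first formula now follows from Theorem~\ref{chev}. The second holds because the classes of the $b_w$ with $\fd(w)\le r$ are a basis of $U_r$. $\Box$

\section{The Carlitz Identities}

\subsection{Main Theorems}

Let $M_r$ be the span of the $e^\lambda$ with $\lambda\in L_r$, and put
\[
K_r(q)=K(M_r;q),\qquad H_r(q)=H(M_r;q).
\]
Both are $q$-analogues of $|L_r|$.

\begin{thm}\label{main1}
Let $\Phi$ be any irreducible root system. The degrees of the basic invariants can be numbered $d_1,\dots,d_n$ so that
\[
\sum_{r\ge0}K_r(q)\,t^r=\frac{\sum_{w\in W}t^{\fd(w)}q^{\fm(w)}}{(1-t)\prod_{i=1}^n(1-t^{2g_i}q^{d_i})}.
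\]
For $\Phi=C_n$ we have $K_r(q)=H_r(q)=[r+1]_q^n$, and this identity is (\ref{abr}).
\end{thm}

Write $N_\Phi=\sum_{w\in W}t^{\wdes(w)}q^{\fm(w)}$.

\begin{thm}\label{main2}
If $\Phi$ is not of type $E$, then $H_{2r}(q)=K_{2r}(q)$ for all $r$, and
\[
\sum_{r\ge0}H_{2r}(q)\,t^r=\frac{N_\Phi}{(1-t)\prod_{i}(1-t^{g_i}q^{d_i})},
\]
with the following data (where $n\ge3$ in types $B$ and $D$).
\[
\begin{array}{l|l|l}
\Phi&(g_i,d_i)&N_\Phi\\ \hline
A_{n-1}&(1,2),(1,3),\dots,(1,n)&\sum_{\pi\in S_n}t^{\mathit{des}(\pi)}q^{\mathit{maj}(\pi)}\\
C_n&(1,2),(1,4),\dots,(1,2n)&\sum_\pi t^{\lceil\fd_B(\pi)/2\rceil}q^{\fm_B(\pi)}\\
D_n&(1,2),(1,4),(1,n),(2,6),\dots,(2,2n-2)&\mbox{see (\ref{nd})}\\
B_n&(1,2),(1,4),(2,6),\dots,(2,2n)&(1+tq^n)N_{D_n}\\
G_2&(1,2),(2,6)&(1+tq^3)N_{A_2}\\
F_4&(1,2),(2,6),(2,8),(3,12)&(1+tq^4)(1+tq^4+t^2q^8)N_{D_4}
\end{array}
\]
\end{thm}

The first two rows recover the distributions of \cite{Ca} and \cite{CG}. The graded Ehrhart series of all type $A$ alcoved polytopes are treated in \cite{KMT}.

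We first prove the general identity. The remaining statements come from a criterion, which we then verify type by type.

\begin{lem}\label{inv}
There are $y_1,\dots,y_n\in R^W$, with $y_i$ of level at most $g_i$, whose initial forms are a basis of $Y$.
\end{lem}

\pf Averaging over $W$ shows that $R^W$ is dense in the invariant series. By Theorem~\ref{stein}, the $n$ elements $m_i-m_i(0)$ therefore span $Y$, and so they are a basis. List them by weakly increasing $g_i$. Add to each one a combination of the earlier ones so that its class in $Y$ has the largest possible order. As in Proposition~\ref{basis}, the lowest forms of the resulting classes are independent. $\Box$

\medskip

\noindent{\bf Proof of the identity in Theorem \ref{main1}.} Take any $y_i$ as in Lemma~\ref{inv}, and let $d_i=\deg\ini(y_i)$. Consider the products
\begin{equation}\label{prod}
b_w\,y_1^{a_1}\cdots y_n^{a_n},\qquad \fd(w)+2\sum g_ia_i\le r .
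\end{equation}
By Lemma~\ref{count} we have $b_w\in M_{\fd(w)}$, so these products lie in $M_r$ by (\ref{sub}). By Lemma~\ref{count} again, there are $|L_r|$ of them. Their initial forms $\ini(b_w)\otimes\prod\ini(y_i)^{a_i}$ are independent by (\ref{gr}). So the products are a basis of $M_r$, and their initial forms are a basis of $\ini(M_r)$. Hence $K_r(q)$ is the sum of $q^{\fm(w)+\sum d_ia_i}$ over the pairs $(w,a)$ in (\ref{prod}). Multiply by $t^r$ and sum over $r$. $\Box$

\medskip

The basis (\ref{prod}) shows that $U_r$ is the image of $M_r$ in $\Co$. In particular $U_{2r}$ is $W$-stable. Recall that Solomon's descent representations $X_J$, $J\subseteq[n]$, are determined by the following property \cite{So}: the permutation module on the orbit of a dominant weight $\sum a_i\omega_i$ is the sum of the $X_J$ with $J\subseteq\{i:a_i>0\}$. They were located in the coinvariant algebras of types $A$ and $B$ in \cite{ABR2}. We obtain a statement for every type.

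\begin{cor}
The spaces $\low(U_{2r})$ form a chain of graded submodules of $\Co$. The quotient $\low(U_{2r})/\low(U_{2r-2})$, where $U_{-2}=0$, has Hilbert series $\sum_{\wdes(w)=r}q^{\fm(w)}$. It is isomorphic to the sum of the $X_J$ with $\sum_{i\in J}g_i=r$.
\end{cor}

\pf The Hilbert series comes from Proposition~\ref{basis}. Passing to an associated graded module does not change the character $\operatorname{ch}$. Computing $\sum_r\operatorname{ch}(M_{2r})t^r$ from (\ref{prod}), and then orbit by orbit, gives
\[
\frac{\sum_r\operatorname{ch}(U_{2r})\,t^r}{\prod_i(1-t^{g_i})}
=\frac{\sum_J\operatorname{ch}(X_J)\,t^{\sum_{i\in J}g_i}}{(1-t)\prod_i(1-t^{g_i})}.\qquad\Box
\]

\subsection{A Criterion, and Types $A$ and $C$}

\begin{lem}\label{crit}
Let $\kappa\in\{1,2\}$. Suppose that:
\begin{itemize}
\item[(i)] there are $y_i\in R^W$ of level at most $g_i$ whose lowest forms are a set of basic invariants, of degrees $d_i$;
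\item[(ii)] there are $F_j\in M_{\kappa k_j}$, $1\le j\le|W|$, whose lowest forms, of degrees $l_j$, give a basis of $\Co$;
\item[(iii)] $\sum_jk_j=\sum_w\lceil\fd(w)/\kappa\rceil$.
\end{itemize}
Then $H_{\kappa r}=K_{\kappa r}$ for all $r$, Theorem~\ref{main1} holds with these $d_i$, and
\[
\sum_{w\in W}t^{\lceil\fd(w)/\kappa\rceil}q^{\fm(w)}=\sum_jt^{k_j}q^{l_j}.
\]
\end{lem}

\pf The classes of the $F_j$ with $k_j\le r$ are independent and lie in $U_{\kappa r}$. So their number is at most the number of $w$ with $\lceil\fd(w)/\kappa\rceil\le r$. By (iii), equality holds for every $r$. Thus these classes are a basis of $U_{\kappa r}$ with independent lowest forms, and the displayed formula follows from Proposition~\ref{basis}.

It follows that there are exactly $|L_{\kappa r}|$ products $F_j\prod y_i^{a_i}$ with $\kappa k_j+2\sum g_ia_i\le\kappa r$. They lie in $M_{\kappa r}$, and their lowest forms are independent by Theorem~\ref{chev}. Hence $H_{\kappa r}(q)$ is the sum of $q^{l_j+\sum d_ia_i}$ over these products. The $y_i$ satisfy the conclusion of Lemma~\ref{inv}, so this sum is $K_{\kappa r}(q)$ by the proof of Theorem~\ref{main1}. $\Box$

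\medskip

Each $i$ is a descent of half of the elements of $W$. So for $\kappa=2$ we need elements $F_j$ of level at most $k_j$, where the mean of the $k_j$ is $\frac12\sum g_i$. The identity in Theorem~\ref{main2} then follows by keeping the even values of $r$ in (\ref{prod}).

\medskip

\noindent{\bf Type $A_{n-1}$.} Here $x_1+\dots+x_n=0$, all $g_i=1$, and the level of $\sum\lambda_ax_a$ is $\max\lambda_a-\min\lambda_a$. Let $z_a=e^{x_a}-1$. The invariants $e_k(z)$, $2\le k\le n$, satisfy (i). Substitute $z$ for $x$ in the monomial of $\pi$ in Theorem~\ref{desc}. The result has level at most $\mathit{des}(\pi)$ and order $\mathit{maj}(\pi)$. The mean of $\mathit{des}$ is $(n-1)/2$, so Lemma~\ref{crit} applies with $\kappa=2$.

\medskip

\noindent{\bf Type $C_n$.} The elementary symmetric polynomials in the series $e^{x_a}-2+e^{-x_a}$ satisfy (i). Let
\[
\psi_j(x)=e^{-\lceil j/2\rceil x}(e^x-1)^j .
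\]
Its lowest form is $x^j$, and its exponents $k$ satisfy $\phi(k)\le j$. The products $\prod_a\psi_{j_a}(x_a)$ with all $j_a\le r$ are therefore a basis of $M_r$, and $H_r(q)=[r+1]_q^n$. By (\ref{same}), the element $F_\pi=\prod_i\psi_{\nu_i(\pi)}(x_{|\pi(i)|})$ lies in $M_{\fd(\pi)}$. Its order is $\fm_B(\pi)$. By Theorem~\ref{desc}, Lemma~\ref{crit} applies with $\kappa=1$. So $K_r=H_r$, and $(\fd,\fm)$ has the distribution of $(\fd_B,\fm_B)$. This completes the proof of Theorem~\ref{main1}, and proves Theorem~\ref{main2} in type $C$.

\subsection{Type $D$}

Let $\Phi=D_n$ with $n\ge3$. Then $P={\bf Z}^n\cup({\bf Z}+\frac12)^n$, and $\lev(\lambda)$ is the sum of the two largest $|\lambda_a|$. Three of the $g_i$ are $1$ and the others are $2$. Put
\[
s_a=e^{x_a/2}-e^{-x_a/2},\qquad c_a=\tfrac12(e^{x_a/2}+e^{-x_a/2})=(1+s_a^2/4)^{1/2}.
\]
We write $s^2$ and $x^2$ for the sequences of squares. The invariants
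\[
e_1(s^2),\qquad s_1\cdots s_n,\qquad y=c_1\cdots c_n-1-\tfrac18e_1(s^2)
\]
have level $1$. Their lowest forms are $e_1(x^2)$, $x_1\cdots x_n$ and $(4e_2(x^2)-e_1(x^2)^2)/128$. Together with the invariants $e_k(s^2)$, $3\le k\le n-1$, which have level $2$, they satisfy (i).

For (ii) we start from a descent basis, obtained by the straightening method of \cite{ABR2,BC1}. Given $\mu\in{\bf N}^n$, let $\pi\in S_n$ list the positions by weakly decreasing $\mu_a$, with ties in increasing order. Let $\gamma_i=\mu_{\pi(i)}-\mu_{\pi(i+1)}$. Call $\mu$ {\em reduced} if $\mu_{\pi(n)}=0$ and
\[
\eta_i=\gamma_i-\chi(\pi(i)>\pi(i+1))\in\{0,1\}\qquad(1\le i<n).
\]
The reduced vectors correspond bijectively to the pairs $(\pi,\eta)\in S_n\times\{0,1\}^{n-1}$, so there are $|W|$ of them.

Compare monomials of equal degree lexicographically, first by their decreasingly sorted exponents and then by their exponent vectors. Suppose that $\mu$ is not reduced. If $\mu_{\pi(n)}>0$, then $x^\mu\in I$. Otherwise some $\eta_i\ge2$. Subtracting $2$ from the entries in positions $\pi(1),\dots,\pi(i)$ then gives a vector $\mu'$ with the same $\pi$, and $x^\mu$ is the largest monomial of $x^{\mu'}e_i(x^2)\in I$. In both cases $x^\mu$ is congruent modulo $I$ to a combination of smaller monomials. Hence the reduced monomials are a basis of $\Co$. By triangularity, so is any family of homogeneous polynomials whose largest monomials are the reduced ones, each taken once.

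For $\mu\in{\bf N}^n$ and $\epsilon\in{\bf Z}/2$ let
\[
F_\mu^\epsilon=\prod_as_a^{\mu_a}\prod_{a:\ \mu_a\not\equiv\epsilon}c_a .
\]
Let $\tilde\mu_a$ be the least integer that is at least $\mu_a$ and has parity $\epsilon$. Then $F_\mu^\epsilon$ lies in $R$, its lowest form is $x^\mu$, and its level is at most half the sum of the two largest $\tilde\mu_a$.

Now let $\mu$ be reduced, and put $k=\mu_{\pi(2)}$. Then $F_\mu^{k}$ has level at most $k+\lceil\gamma_1/2\rceil$. These bounds are too large on average, so we improve a quarter of them. Call $\mu$ {\em special} if $\gamma_1=1$ and one of the following holds:
\[
\gamma_2=2,\qquad\mbox{or}\qquad\gamma_2=1\ \mbox{ and }\ \pi(1)<\pi(3).
\]
For such $\mu$, let $\mu'$ be obtained by lowering the entry in position $\pi(1)$ from $k+1$ to $k-1$. One entry of $\mu'$ is $k$ and all others are at most $k-1$. So both $F_{\mu'}^{k}$ and $F_{\mu'}^{k+1}$ have level at most $k$. With $T=\{a:\mu'_a\not\equiv k\}$, the lowest form of their difference is
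\[
\frac18\,x^{\mu'}\Big(\sum_{a\in T}x_a^2-\sum_{a\notin T}x_a^2\Big)\equiv\frac14\,x^{\mu'}\sum_{a\in T}x_a^2\pmod I .
\]
The largest monomial on the right comes from the least $a$ with $\mu'_a=k-1$. Since $\mu$ is special, this $a$ is $\pi(1)$, and the monomial is $x^\mu$.

Use this difference for special $\mu$, and $F_\mu^k$ for the other reduced $\mu$. We obtain a family satisfying (ii), with orders $\sum_a\mu_a$ and levels at most
\[
k(\mu)=\mu_{\pi(2)}+\lceil\gamma_1/2\rceil-\chi(\mu\mbox{ is special}).
\]
To check (iii), choose $(\pi,\eta)$ uniformly at random. Each $\gamma_i$ equals $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. The events $\gamma_i=1$ are independent of each other and of $\pi$. So $\mu$ is special with probability $\frac12(\frac14+\frac14)=\frac14$, and the mean of $k(\mu)$ is
\[
(n-2)+\tfrac34-\tfrac14=\tfrac12(2n-3)=\tfrac12\sum g_i .
\]
Lemma~\ref{crit} applies with $\kappa=2$, and gives
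\begin{equation}\label{nd}
N_{D_n}=\sum_{\mu\ {\rm reduced}}t^{k(\mu)}q^{\mu_1+\dots+\mu_n}.
\end{equation}
For example,
\begin{align*}
N_{D_4}={}&1+t(4q+9q^2+8q^3)+t^2(8q^3+23q^4+28q^5+15q^6)\\
&+t^3(15q^6+28q^7+23q^8+8q^9)+t^4(8q^9+9q^{10}+4q^{11})+t^5q^{12}.
\end{align*}

\subsection{Types $B$, $G_2$ and $F_4$}

In types $B_n$, $G_2$ and $F_4$ the long roots form a system of type $D_n$, $A_2$ and $D_4$, respectively. It has the same weight lattice and the same level function. Let $W'$ be its Weyl group, which is normal in $W$.

We claim that the invariants in (i) for $W'$ can be chosen as follows. Some of them have level $1$ and a common order $m$, and span a space $Z$ on which $W/W'$ acts as a reflection group. The others are $W$-invariant.

For $B_n$, let $Z$ be spanned by $s_1\cdots s_n$, so that $m=n$. For $G_2$, use the invariants $\sum\cosh x_a-3$ and $\sum\sinh x_a$, and let $Z$ be spanned by the second, so that $m=3$. In both cases $W/W'$ has order $2$ and acts on $Z$ by the sign.

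For $F_4$, let $Z$ be spanned by $y$ and $s_1s_2s_3s_4$, so that $m=4$. The $W'$-invariants of level at most $1$ are spanned by $1$ and three orbit sums, which are permuted by $W/W'\cong S_3$. Among these invariants, $Z$ consists of those with no constant or quadratic term. Since $W$ fixes those two terms, $Z$ is the reflection representation of $S_3$.

We replace the two remaining invariants, $e_1(s^2)$ and $e_3(s^2)$, by their averages over $W$. The first keeps its lowest form. For the second, note that the decomposable $W'$-invariant sextics are spanned by $e_1(x^2)^3$ and $e_1(x^2)\low(Z)$. They contain only one line of $W$-invariants, whereas the $W$-invariant sextics have dimension $2$. So $W$ fixes $e_3(x^2)$ modulo decomposables, and averaging preserves (i). This proves the claim.

Now apply Theorem~\ref{chev} to the action of $W/W'$ on $\operatorname{Sym}(Z)$. For $B_n$ and $G_2$, there is one basic invariant, of degree $2$, and a basis over the invariants in degrees $0,1$. For $F_4$, there are basic invariants of degrees $2,3$, and a basis in degrees $0,1,1,2,2,3$. An element of degree $j$ in $\operatorname{Sym}(Z)$ gives a series of level at most $j$ and order $jm$.

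Replace the generators of $Z$ by these basic invariants. The lowest forms are then algebraically independent $W$-invariants with the degrees of $W$, and the pairs $(g_i,d_i)$ are those of the table. This gives (i) for $W$. Multiply each $F_j$ for $W'$ by each element of the basis of $\operatorname{Sym}(Z)$. The lowest forms of the products are a basis of the polynomial ring over the $W$-invariants, which gives (ii). The mean of the level bounds grows by $\frac12$, $\frac12$ and $\frac32$ in the three cases, while $\sum g_i$ grows by $1$, $1$ and $3$. This gives (iii). Lemma~\ref{crit} yields the last three rows of the table, and Theorem~\ref{main2} is proved. $\Box$

\subsection{Type $E$}

The series $K_r$ in Theorem~\ref{main1} cannot be replaced by $H_r$ in general.

\begin{pro}\label{e8}
For $\Phi=E_8$ we have $H_4(q)\ne K_4(q)$.
\end{pro}

\pf Let $M$ be any finite-dimensional space of series. Since $I$ is homogeneous, a series of order at least $m$ has an initial form of degree at least $m$. So the part of $\ini(M)$ in degrees at least $m$ is no smaller than that of $\low(M)$. Summing over $m\ge1$ gives $H'(M;1)\le K'(M;1)$, where the prime denotes $d/dq$. Both $H$ and $K$ are additive over the decomposition of $M_4$ into $M_4^W$ and its $W$-stable complement. It therefore suffices to show that the inequality is strict for $M_4^W$.

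The dominant weights $\mu$ of level at most $2$ are $0$ and two fundamental weights, and they have $|\mu|^2=0,2,4$. The degrees of $E_8$ are distinct, and the two smallest are $2$ and $8$. By Lemma~\ref{inv}, $K(M_4^W;q)=1+q^d+q^{d'}$ for two of these degrees, so $K'(M_4^W;1)\ge10$.

On the other hand, the invariants of degree at most $4$ are polynomials in $|x|^2$. The average of the $e^{w\mu}$ is invariant in both $\mu$ and $x$, so it begins
\[
1+\beta_1|\mu|^2|x|^2+\beta_2|\mu|^4|x|^4+\cdots
\]
with positive constants $\beta_1,\beta_2$. The three values of $|\mu|^2$ are distinct, so a Vandermonde determinant gives $H(M_4^W;q)=1+q^2+q^4$. Thus $H'(M_4^W;1)=6$. $\Box$

\medskip

The pairs $(g_i,d_i)$ in Theorem~\ref{main2} also occur as the indices and negated weights of Wirthm\"uller's generators for the invariant weak Jacobi forms \cite{Wi}. His theorem covers $E_6$ and $E_7$, and fails for $E_8$ \cite{Wa}. This suggests a positive answer to the question that we leave open.

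\begin{prb}
Is $H_{2r}(q)=K_{2r}(q)$ for all $r$ in types $E_6$ and $E_7$?
\end{prb}

\begin{thebibliography}{99}

\bibitem{ABR1} R. M. Adin, F. Brenti and Y. Roichman, {\em Descent numbers and major indices for the hyperoctahedral group}, Adv. Appl. Math. {\bf 27} (2001), 210--224.

\bibitem{ABR2} R. M. Adin, F. Brenti and Y. Roichman, {\em Descent representations and multivariate statistics}, Trans. Amer. Math. Soc. {\bf 357} (2005), 3051--3082.

\bibitem{AR} R. M. Adin and Y. Roichman, {\em The flag major index and group actions on polynomial rings}, Europ. J. Combin. {\bf 22} (2001), 431--446.

\bibitem{BaB} E. Bagno and R. Biagioli, {\em Colored-descent representations of complex reflection groups $G(r,p,n)$}, Israel J. Math. {\bf 160} (2007), 317--347.

\bibitem{BeB} M. Beck and B. Braun, {\em Euler--Mahonian statistics via polyhedral geometry}, Adv. Math. {\bf 244} (2013), 925--954.

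\bibitem{Bi} R. Biagioli, {\em Major and descent statistics for the even-signed permutation group}, Adv. Appl. Math. {\bf 31} (2003), 163--179.

\bibitem{BC1} R. Biagioli and F. Caselli, {\em A descent basis for the coinvariant algebra of type $D$}, J. Algebra {\bf 275} (2004), 517--539.

\bibitem{BC2} R. Biagioli and F. Caselli, {\em Enumerating projective reflection groups}, arXiv:1101.3676.

\bibitem{dBR} C. de Boor and A. Ron, {\em On multivariate polynomial interpolation}, Constr. Approx. {\bf 6} (1990), 287--302.

\bibitem{Bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie}, Chapitres 4--6, Hermann, Paris, 1968.

\bibitem{Ca} L. Carlitz, {\em A combinatorial property of $q$-Eulerian numbers}, Amer. Math. Monthly {\bf 82} (1975), 51--54.

\bibitem{Cav} I. Cavey, {\em Graded Ehrhart theory and toric geometry}, arXiv:2508.19176.

\bibitem{CG} C.-O. Chow and I. M. Gessel, {\em On the descent numbers and major indices for the hyperoctahedral group}, Adv. Appl. Math. {\bf 38} (2007), 275--301.

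\bibitem{GS} A. M. Garsia and D. Stanton, {\em Group actions on Stanley--Reisner rings and invariants of permutation groups}, Adv. Math. {\bf 51} (1984), 107--201.

\bibitem{Hum} J. E. Humphreys, {\em Reflection Groups and Coxeter Groups}, Cambridge Univ. Press, 1990.

\bibitem{KMT} M. Konoike, S. Miyashita and K. Tani, {\em Graded Ehrhart theory for type $A$ alcoved polytopes}, arXiv:2611.35674.

\bibitem{LP} T. Lam and A. Postnikov, {\em Alcoved polytopes II}, arXiv:1202.4015.

\bibitem{RR} V. Reiner and B. Rhoades, {\em Harmonics and graded Ehrhart theory}, arXiv:2407.06511.

\bibitem{So} L. Solomon, {\em A decomposition of the group algebra of a finite Coxeter group}, J. Algebra {\bf 9} (1968), 220--239.

\bibitem{St} R. Steinberg, {\em On a theorem of Pittie}, Topology {\bf 14} (1975), 173--177.

\bibitem{Sz} B. Szendr\H{o}i, {\em The projective coinvariant algebra, Young invariants and bigraded coordinate rings of Segre embeddings}, arXiv:2602.15017.

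\bibitem{Wa} H. Wang, {\em Weyl invariant $E_8$ Jacobi forms}, arXiv:1801.08462.

\bibitem{Wi} K. Wirthm\"uller, {\em Root systems and Jacobi forms}, Compositio Math. {\bf 82} (1992), 293--354.

\end{thebibliography}
\end{document}
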